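\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\begin{document}

\title[Mean convex surfaces]{The Gibbons-Penrose inequality fails for mean convex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the Gibbons-Penrose inequality is false for spacelike spheres with positive null expansions. There are acausal, star-shaped counterexamples arbitrarily $C^1$-close to every sphere of symmetry in the Minkowski spacetime and in the Schwarzschild exterior. In the Minkowski spacetime, other examples violate the area bound by a factor arbitrarily close to $2$. We prove that the inequality in that spacetime becomes true for all mean convex surfaces when the constant $16\pi$ is replaced by $64/\pi$.
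\end{abstract}
\maketitle

\section{Introduction}

Penrose \cite{Penrose} tested Cosmic Censorship on a null shell of dust falling into flat spacetime. Given a cross-section $\Sigma$ of the shell with nonnegative outward expansion, one can adjust the density of the dust so that $\Sigma$ is marginally trapped when seen from outside. The energy of the shell is then $\frac{1}{16\pi}E(\Sigma)$, where $E(\Sigma)$ is the total null expansion of $\Sigma$ in the Minkowski spacetime. The expected lower bound for this energy is the Gibbons-Penrose inequality $E(\Sigma) \geq \sqrt{16\pi|\Sigma|}$. For a surface in a time slice, it is the Minkowski inequality for the total mean curvature.

Two hypotheses on $\Sigma$ have been used in the study of this inequality. The first is null convexity, which says that the shell has no caustics in the past. Special cases were treated by Tod \cite{Tod} and by Mars and Soria \cite{Mars-Soria}. Wan and Wang \cite{Wan-Wang} recently proved the inequality for all past null convex surfaces in the Minkowski spacetime.

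The second is mean convexity. Gibbons \cite{Gibbons} sought to deduce the general inequality from the Minkowski inequality for mean convex surfaces, by projecting to a time slice. The projection step contains an error, see \cite{Mars}. The Euclidean statement, however, turned out to be true. It was obtained by Guan and Li \cite{Guan-Li} for star-shaped surfaces and by Huisken for outward-minimizing ones (see \cite{AFM}). Li and Li \cite{Li-Li} have now proved it for all closed embedded mean convex surfaces in $\mathbb{R}^3$; see also \cite{Sharp, Width}. Brendle and Wang \cite{Brendle-Wang} formulated the inequality in the Schwarzschild spacetime. Building on \cite{BHW}, they proved it for mean convex, star-shaped surfaces in the totally geodesic and the spherically symmetric umbilical slices. They also showed that the projection argument works when the projected surface satisfies a convexity condition.

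These results leave open whether mean convexity suffices for a surface that does not lie in a special slice. In this article, we show that it does not. The inequality fails even for acausal, star-shaped, mean convex surfaces which are $C^1$-close to a sphere of symmetry and have mean convex projection. In particular, the projection argument cannot be repaired under these hypotheses. We then ask how large the failure can be. In the Minkowski spacetime, we prove that the best constant $c$ in the inequality $E(\Sigma)^2 \geq c\,|\Sigma|$ for mean convex surfaces satisfies
\[\frac{64}{\pi} \leq c \leq 8\pi.\]
The corresponding bounds for the energy differ by about $11$ percent. We expect that $c=8\pi$, but we have not been able to prove this. Our examples do not contradict the conjectures of Penrose and of Brendle and Wang, which assume null convexity.

Both constructions use the same mechanism. The two null expansions are concentrated near two different sets of points, and these points alternate along a curve. Nothing of this kind is possible in a time slice, where the two expansions coincide.

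Several ingredients come from earlier work. The importance of the cubic terms in the Minkowski inequality near the sphere was observed by Glaudo \cite{Glaudo} and by Chodosh, Eichmair and Koerber \cite{CEK}, whose Euclidean examples have mean curvature of both signs. Our second construction uses the spinor representation of surfaces in four dimensions (cf. \cite{Konopelchenko}). It smooths an extremal surface with logarithmic singularities in null directions, of the kind that appears in the work of Gross and Mende \cite{Gross-Mende} on string scattering. The lower bound uses Serre's transport argument for positive tensors \cite{Serre}, with a gain from multiplicity as in the estimate of Passare and Rullg{\aa}rd \cite{Passare-Rullgard} for the area of an amoeba. Optimal transport was combined with projections of a submanifold by Castillon \cite{Castillon}.

\section{Statement of the results}

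\subsection{Minkowski spacetime}
Let $\Sigma$ be a smooth closed spacelike surface in $\mathbb{R}^{3,1}$, with induced metric $g$ and mean curvature vector $\vec{H}$. Our conventions are those of \cite{Brendle-Wang}. Thus $\vec{H}$ is the Laplacian of the position vector, and $L,\underline{L}$ are null normal fields with $\langle L,\underline{L} \rangle = 2$, the first future-directed and the second past-directed. The null expansions are
\[\theta = -\langle \vec{H},L \rangle, \qquad \underline{\theta} = -\langle \vec{H},\underline{L} \rangle.\]
The mean curvature vector and its dual are then given by
\begin{equation}
\label{HJ}
\vec{H} = -\frac{1}{2} \, (\underline{\theta} \, L + \theta \, \underline{L}), \qquad \vec{J} = \frac{1}{2} \, (\underline{\theta} \, L - \theta \, \underline{L}).
\end{equation}
We put
\[E(\Sigma) = -\int_\Sigma \langle \vec{J},\frac{\partial}{\partial t} \rangle \, d\mu.\]
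If $\underline{L}$ is normalized by $\langle \underline{L},\frac{\partial}{\partial t} \rangle = 1$, then $E(\Sigma) = \int_\Sigma \theta \, d\mu$. The Gibbons-Penrose inequality reads
\begin{equation}
\label{GP}
E(\Sigma) \geq \sqrt{16\pi \, |\Sigma|}.
\end{equation}

In all our examples, $\Sigma$ projects diffeomorphically onto an embedded surface $\hat{\Sigma}$ in the slice $t=0$. The outward unit normal $\nu$ of $\hat{\Sigma}$ is also normal to $\Sigma$. In this situation we take $L = \nu+e_0$ and $\underline{L} = \nu-e_0$, where $e_0$ is the future unit normal of $\Sigma$ orthogonal to $\nu$.

\begin{definition}
We call $\Sigma$ \textit{mean convex} if $\theta>0$ and $\underline{\theta}>0$ everywhere. We call $\Sigma$ \textit{star-shaped} if it projects diffeomorphically onto a radial graph.
\end{definition}

Mean convexity says that $\vec{H}$ is spacelike and inward pointing. For a surface in a time slice, it is the usual condition $H>0$.

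\subsection{Schwarzschild spacetime}
For $m \geq 0$, consider the metric
\[-f^2 \, dt^2 + f^{-2} \, dr^2 + r^2 \, g_{S^2}, \qquad f = \sqrt{1-\frac{2m}{r}},\]
on the region $r>2m$. The definitions above carry over. The inequality proposed by Brendle and Wang is
\begin{equation}
\label{BW}
E(\Sigma) + 16\pi m \geq \sqrt{16\pi \, |\Sigma|}.
\end{equation}
It is an equality on the spheres of symmetry, and it reduces to \eqref{GP} when $m=0$. Our first result is that it fails near each of these spheres.

\begin{theorem}
\label{near.sphere}
Let $m \geq 0$, and let $S$ be a sphere of symmetry of radius greater than $2m$. There is a sequence of smooth embedded spacelike spheres $\Sigma_j$, bounded in $C^2$ and converging to $S$ in $C^1$, with the following properties:
\begin{enumerate}
\item $\Sigma_j$ is mean convex, star-shaped and acausal.
\item The projection of $\Sigma_j$ to the slice $t=0$ is mean convex.
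\item $E(\Sigma_j) + 16\pi m < \sqrt{16\pi \, |\Sigma_j|}$.
\end{enumerate}
\end{theorem}

Far from the round sphere, the violation can be much larger.

\begin{theorem}
\label{factor.two}
For every $c>8\pi$, there is a smooth embedded mean convex sphere $\Sigma$ in the Minkowski spacetime with $E(\Sigma) < \sqrt{c \, |\Sigma|}$.
\end{theorem}

We do not claim that the surfaces in Theorem \ref{factor.two} are acausal. The last result shows that they are not far from the worst case. It requires no assumption on the topology, the causal properties or the slope of the surface.

\begin{theorem}
\label{lower.bound}
Let $\Sigma$ be a closed immersed spacelike surface in the Minkowski spacetime with $\theta \geq 0$ and $\underline{\theta} \geq 0$. Then
\[E(\Sigma) \geq \sqrt{\frac{64}{\pi} \, |\Sigma|}.\]
\end{theorem}

\section{Proof of the three theorems}

\subsection{Surfaces near a sphere of symmetry}
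We begin with Theorem \ref{near.sphere}. After a rescaling and a time translation, we may assume that $S = \{t=0,\,r=1\}$. We write the metric as $-f^2 \, dt^2 + ds^2 + r(s)^2 \, g_{S^2}$, where $r(0)=1$. Then $\frac{dr}{ds} = f$ and $\frac{df}{ds} = \frac{m}{r^2}$. Put $f_0 = \sqrt{1-2m}$. For functions $a,b$ on a closed Riemannian surface, we define
\[Q(a,b) = \int \Big( (1-\Delta b) \, |\nabla a|^2 + (1-\Delta a) \, |\nabla b|^2 - \langle \nabla a,\nabla b \rangle \Big).\]

\begin{proposition}
\label{expansion}
Let $a$ and $b$ be smooth functions on the unit sphere which depend on a small parameter $\ell$ and satisfy $|\nabla^k a| + |\nabla^k b| = O(\ell^{2-k})$ for $k=0,1,2$. Let $\Sigma$ be the surface
\[t = a-b, \qquad s = f_0 \, (a+b),\]
and let $\hat{H}$ be the mean curvature of its projection. Then
\begin{equation}
\label{null.expansions}
\begin{aligned}
\theta &= 2f_0 \, (1-\Delta b) + O(\ell), \\
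\underline{\theta} &= 2f_0 \, (1-\Delta a) + O(\ell), \\
\hat{H} &= f_0 \, (2-\Delta a-\Delta b) + O(\ell).
\end{aligned}
\end{equation}
Moreover,
\begin{equation}
\label{deficit}
E(\Sigma) + 16\pi m - \sqrt{16\pi \, |\Sigma|} = 2f_0^4 \, Q(a,b) + O(\ell^4).
\end{equation}
\end{proposition}

\begin{proof}
Put $\tau = a-b$ and $v = f_0 \, (a+b)$. The mean curvature vector of a graph is an affine function of the second derivatives, with coefficients that depend smoothly on the $1$-jet. Hence $\hat{H} = 2f_0-\Delta v + O(\ell)$ and
\[\vec{H} = -(2f_0-\Delta v) \, \frac{\partial}{\partial s} + \Delta\tau \, \frac{\partial}{\partial t} + O(\ell).\]
Since $\nu = \frac{\partial}{\partial s} + O(\ell)$ and $e_0 = f_0^{-1} \frac{\partial}{\partial t} + O(\ell)$, this gives \eqref{null.expansions}.

Let $W = \sqrt{1+r^{-2} |\nabla v|^2}$. The projected surface has area element $r^2 W$ relative to the unit sphere. Its metric and second fundamental form are
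\begin{align*}
\hat{g} &= r^2 \, g_{S^2} + dv \otimes dv, \\
\hat{h} &= W^{-1} \Big( rf \, g_{S^2} + \frac{2f}{r} \, dv \otimes dv - \nabla^2 v \Big).
\end{align*}
The metric of $\Sigma$ is $g = \hat{g} - f^2 \, d\tau \otimes d\tau$. By the computation in Section 3.4 of \cite{Brendle-Wang}, which is valid for every spacelike graph over a surface in the slice,
\begin{equation}
\label{projection}
E(\Sigma) = \int_{\hat{\Sigma}} f \, g^{ij} \, \big( \hat{h}_{ij} - f \, \nu(f) \, \partial_i \tau \, \partial_j \tau \big) \, d\hat{\mu}.
\end{equation}
In the rest of the proof, the symbol $\equiv$ denotes equality up to $O(\ell^4)$. The formulas for $\hat{g}$ and $\hat{h}$ give
\[r^2 \, W \hat{H} \equiv 2rf - \Delta v + f_0 \, |\nabla v|^2 + \nabla^2 v(\nabla v,\nabla v).\]
We multiply by $f$ and integrate the term $f\Delta v$ by parts. Since $2rf^2 = 2r-4m$, we obtain
\[\int_{\hat{\Sigma}} f \hat{H} \, d\hat{\mu} + 16\pi m \equiv \int_{S^2} \Big( 2r + (f_0^2+m) \, |\nabla v|^2 + f_0 \, \nabla^2 v(\nabla v,\nabla v) \Big).\]
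Let $u = f_0 \, \tau$. Then $g^{ij} \equiv \hat{g}^{ij} + \nabla^i u \, \nabla^j u$. Moreover, $\hat{h} = f_0 \, g_{S^2} - \nabla^2 v + O(\ell^2)$ and $\nu(f) = m + O(\ell^2)$. Therefore, \eqref{projection} implies
\[E(\Sigma) - \int_{\hat{\Sigma}} f \hat{H} \, d\hat{\mu} \equiv \int_{S^2} \Big( (f_0^2-m) \, |\nabla u|^2 - f_0 \, \nabla^2 v(\nabla u,\nabla u) \Big).\]
On the other hand, $|\Sigma| - 4\pi$ and $r-1$ are both $O(\ell^2)$, so
\[\sqrt{16\pi \, |\Sigma|} \equiv 4\pi + |\Sigma| \equiv \int_{S^2} \Big( 2r + \frac{1}{2} \, |\nabla v|^2 - \frac{1}{2} \, |\nabla u|^2 \Big).\]
We combine these three relations and use $2m = 1-f_0^2$. Up to $O(\ell^4)$, the left hand side of \eqref{deficit} equals
\[f_0^4 \int_{S^2} \Big( \frac{1}{2} \, |\nabla (a+b)|^2 + \frac{3}{2} \, |\nabla (a-b)|^2 + 4 \, \nabla^2 (a+b)(\nabla a,\nabla b) \Big).\]
Finally, $2 \int \nabla^2 a(\nabla a,\nabla b) = -\int |\nabla a|^2 \, \Delta b$, and the same holds with $a$ and $b$ interchanged. This proves \eqref{deficit}.
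\end{proof}

To make $Q$ negative, we concentrate $1-\Delta a$ near a critical point of $b$, and $1-\Delta b$ near a critical point of $a$.

\begin{proposition}
\label{torus}
On the flat torus $\mathbb{T} = \mathbb{R}^2/(24\mathbb{Z} \times 2\pi\mathbb{Z})$, there are smooth functions $a_0,b_0$ with $\Delta a_0<1$, $\Delta b_0<1$ and $Q(a_0,b_0)<0$.
\end{proposition}

\begin{proof}
Let $G$ be the solution of $1-\Delta G = |\mathbb{T}| \, \delta_0$ with mean zero, and let $q = (0,\pi)$. Since $G$ is even and $q=-q$ in $\mathbb{T}$, we have $\nabla G(q)=0$. For $0<z_1<24$, separation of variables gives
\[G(z_1,z_2) = 48 - \frac{z_1 (24-z_1)}{2} + 24 \sum_{k=1}^\infty \frac{e^{-kz_1} + e^{-k(24-z_1)}}{k \, (1-e^{-24k})} \, \cos(kz_2).\]
When $z_2=\pi$, the series is alternating and its terms decrease in absolute value. Letting $z_1 \to 0$, we find that $G(q) \geq 48 - 24\coth(12) > 0$.

Let $\eta_\delta$ be a standard radial mollifier supported in the disc of radius $\delta$. Put $a_0 = (1-\delta) \, G * \eta_\delta$ and $b_0 = a_0(\cdot-q)$. Then
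\[1-\Delta a_0 = \delta + (1-\delta) \, |\mathbb{T}| \, \eta_\delta > 0.\]
We have $\int |\nabla b_0|^2 = O(\log \frac{1}{\delta})$, and $|\nabla b_0| = O(\delta)$ on the support of $\eta_\delta$. Hence $\int (1-\Delta a_0) \, |\nabla b_0|^2 \to 0$ as $\delta \to 0$. The same statements hold with $a_0$ and $b_0$ interchanged. Since $b_0$ has mean zero,
\[\int \langle \nabla a_0,\nabla b_0 \rangle = (1-\delta) \, |\mathbb{T}| \int \eta_\delta \, b_0 \to |\mathbb{T}| \, G(q).\]
Thus $Q(a_0,b_0)<0$ if $\delta$ is small.
\end{proof}

We now complete the proof of Theorem \ref{near.sphere}. Fix $a_0$ and $b_0$ as in Proposition \ref{torus}, and view them as periodic functions on $\mathbb{R}^2$. Write $|\mathbb{T}|^{-1} Q(a_0,b_0) = Q_2+Q_3$, where $Q_2$ collects the quadratic terms and $Q_3$ the cubic terms. In stereographic coordinates, $g_{S^2} = \Lambda(z) \, |dz|^2$. Given a smooth function $\chi: \mathbb{R}^2 \to [0,1]$ with compact support, we define
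\[a(z) = \ell^2 \chi(z) \Lambda(z) \, a_0(z/\ell), \qquad b(z) = \ell^2 \chi(z) \Lambda(z) \, b_0(z/\ell).\]
These functions satisfy the assumptions of Proposition \ref{expansion}. We have $\Delta a = \chi(z) \, (\Delta a_0)(z/\ell) + O(\ell)$, and similarly for $b$. By \eqref{null.expansions}, both $\Sigma$ and its projection are mean convex when $\ell$ is small. Averaging over the fast variable gives
\[\lim_{\ell \to 0} \ell^{-2} \, Q(a,b) = \int_{\mathbb{R}^2} \Lambda^2 \, (\chi^2 \, Q_2 + \chi^3 \, Q_3) \, dz.\]
Since $Q_2+Q_3<0$, this is negative if $\chi$ is close in $L^1$ to the characteristic function of the unit disc. We fix such a $\chi$. By \eqref{deficit}, the inequality \eqref{BW} fails for all small $\ell$.

The surfaces are star-shaped, bounded in $C^2$, and converge to $S$ in $C^1$. To see that they are acausal, extend $\tau$ to the whole slice by means of a fixed cutoff function of $s$. For small $\ell$, the function $t-\tau$ has timelike gradient, so it is strictly monotone along causal curves. It vanishes on $\Sigma$. This proves Theorem \ref{near.sphere}.

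\subsection{Surfaces asymptotic to a wedge}
If an edge with exterior angle $2\alpha$ is rounded off convexly within a time slice, it contributes $2\alpha$ per unit length to $E$. For a sharp edge, this is close to $\pi$. We show that the edge can be smoothed in spacetime at a cost less than $2$. We use coordinates $(t,x_1,x_2,x_3)$ on $\mathbb{R}^{3,1}$.

\begin{proposition}
\label{wedge}
There are angles $\alpha<\frac{\pi}{2}$, arbitrarily close to $\frac{\pi}{2}$, for which the following holds. There exist smooth functions $T(x_2,x_3)$ and $R(x_2,x_3)$, periodic in $x_2$ with some period $p$, such that:
\begin{enumerate}
\item The graph $M = \{t=T,\ x_1=R\}$ is spacelike, and it is mean convex when $\nu$ points to the side of increasing $x_1$.
\item The functions $T$ and $R + |x_3|\tan\alpha$, together with their derivatives, decay exponentially as $|x_3| \to \infty$.
\item The integral of $-\langle \vec{J},\frac{\partial}{\partial t} \rangle$ over one period of $M$ is less than $2p$.
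\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: The representation formula.} We identify $\mathbb{R}^{3,1}$ with the space of Hermitian matrices
\[X = \begin{pmatrix} t-x_1 & x_3+ix_2 \\ x_3-ix_2 & t+x_1 \end{pmatrix},\]
so that $\langle X,X \rangle = -\det X$. Let $w = s+iy$ be a complex coordinate, and let $U,V$ be real functions. Suppose that the $\mathbb{C}^2$-valued functions $\psi,\varphi$ satisfy
\begin{equation}
\label{dirac}
\partial_{\bar{w}} \psi = -U \varphi, \qquad \partial_w \varphi = V \psi.
\end{equation}
Then $\partial_{\bar{w}} (\psi\varphi^*) = V \psi\psi^* - U \varphi\varphi^* = \partial_w (\varphi\psi^*)$. Hence there is a map $X: \mathbb{C} \to \mathbb{R}^{3,1}$ with $X(0)=0$ and
\begin{equation}
\label{weierstrass}
dX = \psi\varphi^* \, dw + \varphi\psi^* \, d\bar{w}.
\end{equation}
The induced metric is $|\psi_1\varphi_2 - \psi_2\varphi_1|^2 \, |dw|^2$. Where it is nonzero, $\varphi\varphi^*$ and $-\psi\psi^*$ are independent null normals, the first future-directed and the second past-directed. We take $L$ and $\underline{L}$ to be positive multiples of them. Since
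\[\vec{H} \, d\mu = 4 \, (V \psi\psi^* - U \varphi\varphi^*) \, ds \, dy,\]
it follows from \eqref{HJ} that both null expansions are positive if $U,V>0$. It also follows that
\begin{equation}
\label{energy}
-\langle \vec{J},\frac{\partial}{\partial t} \rangle \, d\mu = 2 \, (U \, |\varphi|^2 + V \, |\psi|^2) \, ds \, dy.
\end{equation}

\textit{Step 2: Solving the system.} We work on the cylinder $\mathbb{C}/2\pi i\mathbb{Z}$. Fix $\kappa \in (0,1)$. For a small $\varepsilon>0$, choose a smooth radial function $\eta \geq 0$, supported in $D = \{|w| \leq \varepsilon\}$, such that
\begin{equation}
\label{eta}
\int \eta = 1, \qquad |w|^2 \, \eta(w) \leq \varepsilon.
\end{equation}
This is possible because $|w|^{-2}$ is not integrable at the origin. For $\delta \geq 0$, put
\[U(w) = 2\pi\kappa \, \eta(w) + \delta \, e^{-s^2}, \qquad V(w) = U(w+i\pi).\]
The operator
\[(\mathcal{C}F)(w) = \frac{1}{2\pi} \int \coth \Big( \frac{w-w'}{2} \Big) \, F(w') \, ds' \, dy'\]
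is a right inverse of $\partial_{\bar{w}}$ on the cylinder. Let $\bar{\mathcal{C}}$ be the operator with the conjugate kernel. We look for a bounded continuous solution of
\begin{equation}
\label{integral.equation}
\psi = (1,0) - \mathcal{C}(U\varphi), \qquad \varphi = (0,1) + \bar{\mathcal{C}}(V\psi).
\end{equation}
Such a solution satisfies \eqref{dirac}, and it is smooth by elliptic regularity.

Let $\mathcal{T}_\delta(\psi,\varphi) = (-\mathcal{C}(U\varphi),\bar{\mathcal{C}}(V\psi))$, and consider the seminorm
\[[\psi,\varphi] = \sup_{D+i\pi} |\psi| + \sup_D |\varphi|.\]
The kernel $\coth(w/2)$ vanishes at $w=i\pi$. Therefore, $\mathcal{T}_0$ contracts this seminorm by a factor $O(\varepsilon)$. Here and below, the constants in $O(\cdot)$ do not depend on $\varepsilon$ or $\eta$. Moreover, the supremum norm of $\mathcal{T}_0(\psi,\varphi)$ is at most $C(\eta) \, [\psi,\varphi]$. So the Neumann series for $(1-\mathcal{T}_0)^{-1}$ converges if $\varepsilon$ is small. Since $\|\mathcal{T}_\delta - \mathcal{T}_0\| = O(\delta)$, the system \eqref{integral.equation} has a unique solution when $\delta$ is small depending on $\eta$. This solution is continuous in $\delta$ with respect to the supremum norm.

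By uniqueness, the solution inherits the symmetries of \eqref{integral.equation}. First, $\psi_1,\varphi_2$ are even functions of $w$, and $\psi_2,\varphi_1$ are odd. Second, all four functions commute with complex conjugation. Third,
\begin{equation}
\label{shift}
\varphi_2(w) = \overline{\psi_1(w+i\pi)}, \qquad \psi_2(w) = -\overline{\varphi_1(w+i\pi)}.
\end{equation}
Consequently, $\int U\varphi_1 = \int V\psi_2 = 0$, and the number
\[k = \frac{1}{2\pi} \int U\varphi_2 = \frac{1}{2\pi} \int V\psi_1\]
is real. It now follows from \eqref{integral.equation} that
\begin{equation}
\label{limits}
\psi \to (1,\mp k), \qquad \varphi \to (\pm k,1) \qquad \text{as } s \to \pm\infty.
\end{equation}
The convergence is exponentially fast. By interior estimates for \eqref{dirac}, all derivatives decay exponentially as well.

\textit{Step 3: Nondegeneracy.} We first take $\delta=0$. By Step 2, we have $\psi = (1,0) + O(\varepsilon)$ on $D+i\pi$ and $\varphi = (0,1) + O(\varepsilon)$ on $D$. In particular,
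\begin{equation}
\label{values}
k = \kappa + O(\varepsilon), \qquad 2 \int (U \, |\varphi|^2 + V \, |\psi|^2) = 8\pi\kappa + O(\varepsilon).
\end{equation}
We claim that
\begin{equation}
\label{nondegenerate}
|\psi_1\varphi_2| = 1 + O(\varepsilon), \qquad |\psi_2\varphi_1| \leq \kappa^2 + O(\varepsilon)
\end{equation}
on the whole cylinder. In view of \eqref{shift}, it suffices to consider the strip $|y| \leq \frac{\pi}{2}$. On this strip $\varphi$ is antiholomorphic, and \eqref{integral.equation} shows that it differs from $(\kappa \tanh(\bar{w}/2),1)$ by $O(\varepsilon)$ in $C^2$. Since $\varphi_1(0)=0$, this implies
\begin{equation}
\label{phi}
\varphi_1 = (\kappa + O(\varepsilon)) \, \tanh(\bar{w}/2), \qquad \varphi_2 = 1 + O(\varepsilon).
\end{equation}
On $D$, parity gives $\varphi_1 = c_1 \bar{w} + O(|w|^2)$ and $\varphi_2 = c_2 + O(|w|^2)$, with constants $c_1 = O(1)$ and $c_2 = 1+O(\varepsilon)$.

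To estimate $\psi$, write $\coth(w/2) = \frac{2}{w} + h(w)$. The functions $h$ and $h'$ are bounded for $|y| \leq \pi$. Expanding $(w-w')^{-1}$ in a geometric series on each circle $|w'| = \text{const}$, we obtain
\[\int \frac{\eta(w')}{w-w'} = \frac{\omega(w)}{w}, \qquad \int \frac{\eta(w') \, \bar{w}'}{w-w'} = \frac{1}{w^2} \int_{|w'|<|w|} \eta(w') \, |w'|^2,\]
where $\omega(w) = \int_{|w'|<|w|} \eta$. By \eqref{eta}, the second expression is $O(\varepsilon)$, and so is $\int \eta(w') \, |w'|^2 \, |w-w'|^{-1}$. Substituting into \eqref{integral.equation} gives
\[\psi_1 = 1 + O(\varepsilon), \qquad \psi_2 = -\kappa \, c_2 \, \Big( \frac{2\,\omega(w)}{w} + h(w) \Big) + O(\varepsilon).\]
Now $0 \leq \omega \leq 1$, and $\omega=1$ outside $D$. Hence $|\psi_2 \tanh(w/2)| \leq \kappa + O(\varepsilon)$ on the strip. Together with \eqref{phi}, this proves \eqref{nondegenerate}.

Note that $8\pi\kappa < 4\pi(1+\kappa^2)$. We choose first $\varepsilon$ and then $\delta>0$ small. By \eqref{values} and \eqref{nondegenerate}, we can arrange that $k \in (0,1)$ is as close to $\kappa$ as we wish, and that
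\begin{equation}
\label{final}
|\psi_2\varphi_1| < |\psi_1\varphi_2|, \qquad 2 \int (U \, |\varphi|^2 + V \, |\psi|^2) < 4\pi \, (1+k^2).
\end{equation}
The functions $U$ and $V$ are now positive everywhere.

\textit{Step 4: The surface.} By \eqref{final}, the map $X$ is a spacelike immersion. By \eqref{weierstrass} and \eqref{limits},
\begin{align*}
dt &\to 0, & dx_1 &\to \mp 2k \, ds, \\
dx_2 &\to (1+k^2) \, dy, & dx_3 &\to (1-k^2) \, ds
\end{align*}
exponentially fast as $s \to \pm\infty$. The constant vector $X(w+2\pi i) - X(w)$ can be evaluated at infinity. It equals $p \, \frac{\partial}{\partial x_2}$, where $p = 2\pi(1+k^2)$.

The function $Z = x_3+ix_2$ satisfies $|\partial_{\bar{w}} Z| = |\psi_2\varphi_1| < |\psi_1\varphi_2| = |\partial_w Z|$. It differs from a real linear isomorphism by a bounded function. So $Z$ is a proper local diffeomorphism of $\mathbb{C}$, and hence a diffeomorphism. This shows that the image of $X$ is a graph $\{t=T,\ x_1=R\}$, with $T$ and $R$ periodic in $x_2$.

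Define $\alpha$ by $\tan\alpha = \frac{2k}{1-k^2}$. Then $T$ and $R+|x_3|\tan\alpha$ converge exponentially to constants as $x_3 \to \pm\infty$. The functions $t$ and $x_1$ are even in $w$, and $Z$ is odd, so the constants at the two ends agree. After a translation, we obtain (2).

The $x_1$-component of $\varphi\varphi^*$ tends to $\frac{1}{2}(1-k^2)>0$ at infinity. Thus $\varphi\varphi^*$ is a positive multiple of $\nu+e_0$ near infinity, and therefore everywhere. Now (1) follows from Step 1, and (3) follows from \eqref{energy} and \eqref{final}. Finally, $\alpha \to \frac{\pi}{2}$ as $k \to 1$.
\end{proof}

\subsection{Surfaces near a doubly covered disc}
We next prove Theorem \ref{factor.two}. In cylindrical coordinates, the Minkowski metric is
\begin{equation}
\label{cylindrical}
-dt^2 + d\rho^2 + \rho^2 \, d\vartheta^2 + dx_3^2.
\end{equation}
Fix a smooth, even, concave function $\beta$ with $\beta''(0)<0$ and $\beta(\rho) = 1-\rho$ for $\rho \geq \frac{1}{2}$. Let $\alpha,p,T,R$ be as in Proposition \ref{wedge}. Consider the thin lens
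\[\Sigma_0 = \{t=0,\ \rho \leq 1,\ x_3 = \pm \beta(\rho) \cot\alpha\}.\]
Away from the edge $\rho=1$, it is smooth and has mean curvature $H_0>0$. Moreover,
\begin{equation}
\label{lens}
|\Sigma_0| \geq 2\pi, \qquad \int_{\Sigma_0 \cap \{\rho<1\}} H_0 \, d\mu = O(\cot\alpha).
\end{equation}
Near the edge, $\Sigma_0$ is the double cone $\rho = 1-|x_3|\tan\alpha$.

Let $\chi(x_3)$ be a cutoff function which equals $1$ near $0$ and is supported in $\{|x_3| < \frac{1}{2}\cot\alpha\}$. Let $\lambda = \frac{2\pi}{jp}$, where $j$ is a large integer. We obtain a surface $\Sigma_\lambda$ by replacing the conical part of $\Sigma_0$ by the graph
\begin{align*}
t &= \chi(x_3) \, \lambda \, T(\vartheta/\lambda,x_3/\lambda), \\
\rho &= 1 + \chi(x_3) \, \lambda \, R(\vartheta/\lambda,x_3/\lambda) - (1-\chi(x_3)) \, |x_3| \tan\alpha.
\end{align*}
For small $\lambda$, this is a smooth embedded sphere whose projection is also embedded. Outside any fixed neighborhood of the edge, $\Sigma_\lambda$ converges smoothly to $\Sigma_0$. It remains to examine the region near the edge, where $\chi=1$.

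Write $\mathbf{v} = (t,\rho)$, regarded as a function of $(\vartheta,x_3)$, and put $\zeta = x_3/\lambda$. By Proposition \ref{wedge}, there are constants $C,\gamma>0$, independent of $\lambda$, such that
\[|\rho-1| \leq C\lambda \, (1+|\zeta|), \qquad |D^2\mathbf{v}| \leq C\lambda^{-1} e^{-\gamma|\zeta|},\]
and such that the pair $(\rho,D\mathbf{v})$ differs from the corresponding pair for the cone by at most $Ce^{-\gamma|\zeta|}$. Hence, for small $\lambda$, the pairs $(\rho,D\mathbf{v})$ stay in a compact set of spacelike $1$-jets.

For a spacelike graph in the metric \eqref{cylindrical}, each null expansion has the form
\[A(\rho,D\mathbf{v}) \cdot D^2\mathbf{v} + B(\rho,D\mathbf{v}),\]
where $A$ and $B$ are smooth and $B$ comes from the Christoffel symbols. The expression $A(1,D\mathbf{v}) \cdot D^2\mathbf{v}$ is the null expansion of the rescaled model surface $\lambda M$. On the cone, $D^2\mathbf{v}=0$ and $B=H_0$. Therefore,
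\begin{equation}
\label{gluing}
\theta = \lambda^{-1} \, \theta_M(\vartheta/\lambda,\zeta) + H_0 + O\big( (1+|\zeta|) \, e^{-\gamma|\zeta|} \big),
\end{equation}
where $\theta_M$ denotes the null expansion of $M$. The same relation holds for $\underline{\theta}$.

On the cone, $H_0 = \rho^{-1}\cos\alpha \geq \cos\alpha$. Choose $\zeta_0$, independent of $\lambda$, so that the error term in \eqref{gluing} is smaller than $\cos\alpha$ for $|\zeta| \geq \zeta_0$. Since $\theta_M>0$, we have $\theta>0$ in this region. For $|\zeta| \leq \zeta_0$, the periodic function $\theta_M$ has a positive lower bound, and the first term in \eqref{gluing} dominates when $\lambda$ is small. The same argument applies to $\underline{\theta}$. Thus $\Sigma_\lambda$ is mean convex.

The density of $-\langle \vec{J},\frac{\partial}{\partial t} \rangle \, d\mu$ with respect to $d\vartheta \, dx_3$ has the same structure as the null expansions, so it satisfies the analogue of \eqref{gluing}. The integral of the error term is $O(\lambda)$. By Proposition \ref{wedge}, each of the $j$ periods of $\lambda M$ contributes less than $2\lambda p$. Since $j\lambda p = 2\pi$, we conclude from \eqref{lens} that
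\begin{equation}
\label{result}
\limsup_{\lambda \to 0} E(\Sigma_\lambda) \leq 4\pi + O(\cot\alpha), \qquad \lim_{\lambda \to 0} |\Sigma_\lambda| \geq 2\pi.
\end{equation}
As $(4\pi)^2 = 8\pi \cdot 2\pi$, Theorem \ref{factor.two} follows by taking $\alpha$ close to $\frac{\pi}{2}$ and then $\lambda$ small.

\subsection{Arbitrary surfaces in the Minkowski spacetime}
The proof of Theorem \ref{lower.bound} rests on an inequality for maps into the plane.

\begin{proposition}
\label{planar}
Let $(\Sigma,g)$ be a closed Riemannian surface, and let $Y: \Sigma \to \mathbb{R}^2$ be a smooth map. Then
\[16 \int_\Sigma |\det dY| \, d\mu \leq \int_\Sigma \int_\Sigma \big| \det (\Delta Y(x),\Delta Y(x')) \big| \, d\mu(x) \, d\mu(x').\]
\end{proposition}

\begin{proof}
Let $A = \int_\Sigma |\det dY| \, d\mu$, and let $I$ denote the double integral. We may assume that $A>0$. Then $I>0$. Indeed, if $I=0$, all the vectors $\Delta Y(x)$ lie on one line. In that case a nontrivial linear function of $Y$ is harmonic, hence locally constant, and $A=0$.

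Let $N(z)$ be the number of preimages of $z$ under $Y$, so that $\int N = A$. Since $\Sigma$ is closed, $N$ is even at every regular value. Thus $N^{3/2} \geq \sqrt{2} \, N$ almost everywhere.

Let $K = -K$ be the convex body with support function
\[h_K(\xi) = \int_\Sigma |\det(\xi,\Delta Y)| \, d\mu.\]
A finite sum of segments $[-\xi_i,\xi_i]$ has area $2 \sum_{i,j} |\det(\xi_i,\xi_j)|$. By approximation, $K$ has area $2I$.

We transport the measure $N \, dz$ to the uniform measure on $K$ with the same mass. By the theorems of Brenier \cite{Brenier} and McCann \cite{McCann}, there is a convex function $\Phi: \mathbb{R}^2 \to \mathbb{R}$ with $\nabla\Phi \in K$ almost everywhere, whose Alexandrov Hessian satisfies $\det D^2\Phi = \frac{2I}{A} \, N$ almost everywhere on $\{N>0\}$. Let $\Phi_\varepsilon$ be a mollification of $\Phi$. Then $\Phi_\varepsilon$ is convex, $\nabla\Phi_\varepsilon \in K$, and $D^2\Phi_\varepsilon \to D^2\Phi$ almost everywhere. Using integration by parts, the arithmetic-geometric mean inequality and the area formula, we obtain
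\begin{align*}
I = \int_\Sigma h_K(\Delta Y) \, d\mu &\geq -\int_\Sigma \langle \nabla\Phi_\varepsilon(Y),\Delta Y \rangle \, d\mu \\
&= \int_\Sigma g^{ij} \, D^2\Phi_\varepsilon(\partial_i Y,\partial_j Y) \, d\mu \\
&\geq 2 \int_{\mathbb{R}^2} N \, \sqrt{\det D^2\Phi_\varepsilon} \, dz.
\end{align*}
By Fatou's lemma,
\[I \geq 2 \, \sqrt{\frac{2I}{A}} \int_{\mathbb{R}^2} N^{3/2} \, dz \geq 4 \, \sqrt{IA}.\]
This gives $I \geq 16A$.
\end{proof}

Now let $\Sigma$ be as in Theorem \ref{lower.bound}. Let $\hat{X}: \Sigma \to \mathbb{R}^3$ be the spatial part of the position vector, and put $F = \Delta_g \hat{X}$. Then $F$ is the spatial part of $\vec{H}$. The spatial part of a null vector has the same length as its time component. Since $\theta,\underline{\theta} \geq 0$, it follows from \eqref{HJ} that $|F| \leq -\langle \vec{J},\frac{\partial}{\partial t} \rangle$. Hence
\begin{equation}
\label{force}
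\int_\Sigma |F| \, d\mu \leq E(\Sigma).
\end{equation}
We apply Proposition \ref{planar} to the orthogonal projection of $\hat{X}$ to the plane $e^\perp$, and average over $e \in S^2$. For $\xi,\xi' \in \mathbb{R}^3$, the average of $|\det(e,\xi,\xi')|$ is $\frac{1}{2} \, |\xi \times \xi'|$. The metric induced by $\hat{X}$ is $g + dt \otimes dt$, so the area of $\hat{X}$ is at least $|\Sigma|$. Consequently,
\begin{equation}
\label{cross.product}
16 \, |\Sigma| \leq \int_\Sigma \int_\Sigma |F(x) \times F(x')| \, d\mu(x) \, d\mu(x').
\end{equation}

For unit vectors $\xi,\xi'$, the binomial series gives
\[|\xi \times \xi'| = 1 - \sum_{k=1}^\infty c_k \, \langle \xi,\xi' \rangle^{2k}\]
with $c_k>0$. If $\sigma$ is a probability measure on $S^2$, then
\[\iint \langle \xi,\xi' \rangle^{2k} \, d\sigma(\xi) \, d\sigma(\xi') = \Big| \int \xi^{\otimes 2k} \, d\sigma(\xi) \Big|^2.\]
This expression is convex in $\sigma$ and invariant under rotations, so it is smallest for the uniform measure. For the uniform measure, the mean value of $|\xi \times \xi'|$ is $\frac{\pi}{4}$. Hence $\iint |\xi \times \xi'| \, d\sigma \, d\sigma \leq \frac{\pi}{4}$ for every $\sigma$. We apply this to the normalized push-forward of $|F| \, d\mu$ under the map $F/|F|$. In view of \eqref{force} and \eqref{cross.product}, we conclude that
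\[16 \, |\Sigma| \leq \frac{\pi}{4} \, E(\Sigma)^2.\]
This completes the proof of Theorem \ref{lower.bound}.

\begin{remark}
The constant $16$ in \eqref{cross.product} is optimal for mean convex spheres. To see this, take a sequence of the surfaces in \eqref{result} with $\alpha \to \frac{\pi}{2}$ and $\lambda \to 0$ sufficiently fast. Along this sequence, we have $\sup |\hat{X}| \to 1$, $\sup |x_3| \to 0$ and $\int |F| \, d\mu \leq 4\pi+o(1)$. Moreover,
\[-\int_\Sigma \langle \hat{X},F \rangle \, d\mu = \int_\Sigma |\nabla \hat{X}|^2 \, d\mu \geq 2 \, |\Sigma| \geq 4\pi - o(1).\]
Thus the directions of $F$, weighted by $|F|$, concentrate on the equator. For measures on a great circle, the convexity argument above gives the bound $\frac{2}{\pi}$ in place of $\frac{\pi}{4}$. So both sides of \eqref{cross.product} converge to $32\pi$.
\end{remark}

\end{document}
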